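\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{para}[theorem]{}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fh}{\mathfrak{h}}
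\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\centerline{\Large\bf UNITARY COUPLED CLUSTER STATES}
\vskip9pt
\centerline{\Large\bf FOR ARBITRARY EXCITATION ALGEBRAS:}
\vskip9pt
\centerline{\Large\bf TWO EXACTNESS THEOREMS}

\vskip30pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\let\thefootnote\relax\footnotetext{2020 {\it MSC}: Primary 81V70;
Secondary 22E70, 15A18, 81Q93.\\
{\sl Keywords:} unitary coupled cluster; exponential map; Cayley transform;
monodromy.}}%
The unitary coupled cluster ansatz writes a quantum state as
$\exp(T-T^\dagger)\Phi$, where $\Phi$ is a reference vector and $T$ is a
linear combination of excitation operators. Evangelista, Chan and Scuseria
\cite{ecs} proved that certain {\sl products} of exponentials of single
excitations reach every real fermionic state. For the ansatz itself, with one
exponential, they obtained a conditional argument and numerical evidence.

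We prove two unconditional results. First, with complex amplitudes, the ansatz
reaches an open dense subset of the projective space of all complex states.
This holds for every finite-dimensional commutative algebra of excitations, so
it covers any number of fermions in any number of orbitals, their symmetry
sectors, spin lattices, vibrational modes and Bogoliubov quasi-particles.
Second, for two electrons in any number of orbitals, {\sl every} real state is
reached up to sign, with real amplitudes of Euclidean norm at most $\pi/\sqrt2$.
\end{abstract}

\vskip20pt

\tableofcontents

\vskip20pt

\section{Introduction}

Coupled cluster theory describes the states of a many-body system by means of a
reference vector $\Phi$ and of commuting, nilpotent {\sl excitation operators}
$\tau_\mu$. For electrons, $\Phi$ is a Slater determinant and each $\tau_\mu$
moves some electrons from occupied to virtual orbitals. In the traditional
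theory a state is written as $\exp(T)\Phi$, with $T=\sum_\mu t_\mu\tau_\mu$.
Since $T$ is nilpotent, the exponential has a polynomial inverse. Hence every
state not orthogonal to $\Phi$ has such an expression, up to a scalar, and the
{\sl amplitudes} $t_\mu$ are unique (see e.g.\ \cite{sch}).

The {\sl unitary} coupled cluster ansatz, or UCC for short, uses instead the
vectors
\begin{equation}\label{eq:ucc}
  \exp\big(T-T^\dagger\big)\,\Phi ,\qquad
  T=\textstyle\sum_\mu t_\mu\tau_\mu ,\qquad t_\mu\in\C .
\end{equation}
It was studied in quantum chemistry long ago \cite{bkn}, and after \cite{per} it
became a standard ansatz of variational quantum computation; a survey is
\cite{anand}. When all the excitations are included, there are exactly as many
amplitudes as are needed to specify a state. But $T$ does not commute with
$T^\dagger$, and the polynomial inverse is lost.

This raises the {\sl exactness problem}: which states have the form
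\eqref{eq:ucc}? In particular, does minimizing the energy over these vectors give
the true ground state energy? By the inverse function theorem, all the states
near $\Phi$ are reached. On the other hand, the operators $T-T^\dagger$ do not
form a Lie algebra, and the curves $s\mapsto\exp\big(s(T-T^\dagger)\big)\Phi$ are
in general not geodesics. So the usual surjectivity theorems for exponential maps
do not apply.

The problem was formulated and studied by Evangelista, Chan and Scuseria
\cite{ecs}. They introduce \eqref{eq:ucc} with complex amplitudes, and then work
with real states and real amplitudes. They prove exactness for a different,
``disentangled'' ansatz, which is a suitably ordered product of the operators
$\exp\big(t_\mu(\tau_\mu-\tau_\mu^\dagger)\big)$. For \eqref{eq:ucc} they lift
paths of states to paths of amplitudes, under an unproved assumption on the
critical points of the exponential map, and they test this numerically. They also
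analyse a two-electron model with four determinants. Later work has dealt with
the product form \cite{fre} and with generalized two-body generators \cite{ko}.
Their paper \cite{ecs} remains, as far as we know, the closest published work on
the exactness of \eqref{eq:ucc}.

\smallskip

Here we prove the following two results.

\smallskip

{\it (A) For every finite-dimensional commutative algebra of excitations, the
states \eqref{eq:ucc} contain an open dense subset of the projective space of all
complex states, and the states of a dense $G_\delta$ subset have infinitely many
such expressions} (Theorem \ref{thm:main}).

\smallskip

{\it (B) For two electrons in any number of orbitals, every real state has the
form \eqref{eq:ucc} up to sign, with real amplitudes such that
$\sum_\mu t_\mu^2\le\pi^2/2$} (Theorem \ref{thm:two}).

\smallskip

It follows from {\it (A)} that the infimum of the UCC energy is the ground state
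energy, for every Hamiltonian, real or complex.

The proof of {\it (A)} does not lift paths, and it uses only the algebra
structure of the excitations. We first replace the exponential by the Cayley
transform. The equation for the generator then becomes {\sl linear}, and it can
be solved for a dense set of target states. The Cayley transform of a Hermitian
operator $H$ has the same eigenvectors as $\exp(isH)$, and only the phases
differ. By Kronecker's theorem, the phases can be matched approximately for
suitable large $s$, if the eigenvalues of $H$ satisfy no integer relation with
coefficient sum zero.

The difficulty is to exclude such relations. The generators form a thin subspace
of the Hermitian operators, and all of them may have multiple eigenvalues. We
therefore single out the eigenvalues that are ``visible'' from $\Phi$. We show
that they are roots of a polynomial which is affine in the amplitude of one top
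excitation, and also affine in the conjugate amplitude. A forbidden relation would
divide these roots into blocks permuted by the monodromy. When either amplitude
varies, the polynomials of the blocks move along a straight line. As two distinct
lines meet at most once, we can conclude that there is only one block.

Some of these tools have well-known precedents. Kronecker's theorem is the basis
of the theory of ``pretty good state transfer'' \cite{gkss}. In that theory, a
perturbation of small rank is used in \cite{ekl} to obtain irreducible factors of
a characteristic polynomial, and so to control relations among eigenvalues. The
study of linear relations among roots through the Galois group is classical, see
\cite{gir}. The proof of {\it (B)} is independent of all this: it combines a norm
estimate with the Brouwer degree.

\smallskip

We point out two limits of these results.

{\it (a)} Result {\it (A)} solves the exactness problem in the generic sense
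only. It makes no claim on the states outside the open dense set, it does not
show that they form a null set, and it gives no bound on the amplitudes.

{\it (b)} Result {\it (A)} uses complex amplitudes. With real amplitudes and
three or more electrons, we only reach a spherical cap around $\Phi$
(Proposition \ref{prop:cap}).

\smallskip

Section \ref{sec:prelim} sets up the framework and lists the examples. Section
\ref{sec:cayley} treats the Cayley transform. Section \ref{sec:interlude}
contains the result on roots of polynomials, and can be read on its own. In
Section \ref{sec:spectrum} we apply it to the spectrum of the generators, and in
Section \ref{sec:main} we prove {\it (A)}. Section \ref{sec:special} is devoted to
the energy and to the proof of {\it (B)}.

\section{Preliminaries}\label{sec:prelim}

Until \S\ref{subsec:real}, $\cH$ is a complex Hilbert space of finite dimension
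$D\ge2$, with scalar product antilinear in the first variable, and $\Phi\in\cH$
is a unit vector. We write $\Sph$ for the unit sphere of $\cH$, and
$[\psi]\in\PP(\cH)$ for the state defined by a non-zero vector $\psi$.

\subsection{Cluster systems}

We begin by isolating the properties of excitation operators that we shall use.

\begin{definition}\label{def:cluster}
A {\it cluster system} is a triple $(\cH,\Phi,\cT)$, where $\cT$ is a linear
subspace of $\mathrm{End}(\cH)$ such that

{\it (a)} $\cT$ is closed under multiplication, its elements commute with each
other, and $\cT^\ell=0$ for some $\ell$;

{\it (b)} the map $T\mapsto T\Phi$ is a bijection from $\cT$ onto $\Phi^\perp$.

\noindent
Here $\cT^\ell$ is the span of the products of $\ell$ elements of $\cT$. We call
$\cT$ the {\it excitation algebra}. \hfill$\diamondsuit$
\end{definition}

\begin{examples}\label{ex:systems}
{\it (a)} {\sl Fermions.} Let $\cH=\bigwedge^N\C^n$ with $0<N<n$, and
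$\Phi=e_1\wedge\dots\wedge e_N$. Let $\cT$ be spanned by the operators
\[
  \tau_\mu=a_{b_1}^\dagger a_{i_1}\cdots a_{b_k}^\dagger a_{i_k},\qquad
  k\ge1,\quad i_1<\dots<i_k\le N<b_1<\dots<b_k ,
\]
where $a_j^\dagger$ and $a_j$ are the creation and annihilation operators. The
$\tau_\mu$ commute, a product of two of them is zero or another one up to sign,
and $\cT^{N+1}=0$. The vectors $\tau_\mu\Phi$ form an orthonormal basis of
$\Phi^\perp$. This is the setting of \cite{ecs}.

\smallskip

{\it (b)} {\sl Spins and vibrations.} A spin $s$, with its lowest weight vector
and the span of the positive powers of the raising operator, is a cluster system.
So is a mode with levels $e_0,\dots,e_d$, with $\Phi=e_0$ and the span of the
operators $|e_j\rangle\langle e_0|$, $j\ge1$. A tensor product of cluster systems
is a cluster system: its excitation algebra is the maximal ideal of
$\bigotimes_j(\C1\oplus\cT_j)$. This gives finite spin lattices, and the
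vibrational ansatz considered in \cite{mca} with all the excitations included.

\smallskip

{\it (c)} {\sl Quasi-particles.} Let $\cH=\bigwedge^{\rm even}\C^n$ and $\Phi=1$,
and let $\cT$ consist of the multiplications by even elements with zero constant
term. This is the Bogoliubov form of the theory.

\smallskip

{\it (d)} {\sl Symmetry sectors.} Let $(\cH,\Phi,\cT)$ be a cluster system. Let
$\Gamma$ be a group of unitary operators that normalizes $\cT$ and acts on $\Phi$
by a character $\varepsilon$. Denote by $\cH'$ the $\varepsilon$--eigenspace of
$\Gamma$, and by $\cT'$ the set of elements of $\cT$ that commute with $\Gamma$.
By Definition \ref{def:cluster}{\it (b)}, we have $T\in\cT'$ if and only if
$T\Phi\in\cH'$. In that case both $T$ and $T^\dagger$ preserve $\cH'$. So
$(\cH',\Phi,\cT')$ is a cluster system, provided $\dim\cH'\ge2$. This covers
fixed spin projection, singlets over a closed-shell reference, point groups and
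translations. \hfill$\blacklozenge$
\end{examples}

Given a cluster system, we set
\[
  \cA:=\C1\oplus\cT,\qquad \cV:=\cT+\cT^\dagger,\qquad
  \fh:=\big\{\,T+T^\dagger \;\big|\; T\in\cT\,\big\}.
\]

\begin{lemma}\label{lem:basic}
(a) The map $A\mapsto A\Phi$ is a bijection from $\cA$ onto $\cH$, and it maps
$1+\cT$ onto $\Phi+\Phi^\perp$. Each $A\in1+\cT$ is invertible in $\cA$, and
$A^{-1}$ depends polynomially on $A$.

(b) For $T\in\cT$ we have $T\cH\subseteq\Phi^\perp$ and $T^\dagger\Phi=0$.

(c) The map $H\mapsto H\Phi$ is an $\R$--linear bijection from $\fh$ onto
$\Phi^\perp$. Moreover $\cV=\cT\oplus\cT^\dagger=\fh\oplus i\fh$ has complex
dimension $2D-2$.
\end{lemma}

\begin{proof}
Claim {\it (a)} follows from the definition and from
$(1+T)^{-1}=\sum_{k<\ell}(-T)^k$. Then $T\cH=T\cA\Phi\subseteq\cT\Phi=\Phi^\perp$,
which is equivalent to $T^\dagger\Phi=0$. It follows that
$(T+T^\dagger)\Phi=T\Phi$ and that $\cT\cap\cT^\dagger=0$. Finally, $\cV$ is stable
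under taking adjoints and $\fh$ is the set of its Hermitian elements.
\end{proof}

\subsection{The unitary coupled cluster map}

It is convenient to work with Hermitian generators, and part of the argument
applies to more general families of them.

\begin{definition}\label{def:transversal}
A real vector space $\fh$ of Hermitian operators on $\cH$ is {\it transversal} if
$H\mapsto H\Phi$ is a bijection from $\fh$ onto $\Phi^\perp$. Its {\it exponential
map} is
\[
  E:\fh\longrightarrow\PP(\cH),\qquad E(H):=\big[\,e^{iH}\Phi\,\big].
  \eqno\diamondsuit
\]
\end{definition}

The space $\fh$ of a cluster system is transversal, by Lemma
\ref{lem:basic}{\it (c)}. Since $i(T+T^\dagger)=(iT)-(iT)^\dagger$, the image of
its exponential map is exactly the set of the states \eqref{eq:ucc}.

\begin{lemma}\label{lem:regular}
For a transversal space $\fh$, the set $\fh_{\rm reg}$ of the points where $E$ is
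a local diffeomorphism is open and dense in $\fh$.
\end{lemma}

\begin{proof}
The map $E$ is real analytic, and both $\fh$ and $\PP(\cH)$ have real dimension
$2D-2$. Its differential at $0$ is $H\mapsto iH\Phi\in\Phi^\perp$, which is
bijective. So the Jacobian of $E$, with respect to Lebesgue measure and the
Fubini--Study volume form, is a non-zero real analytic function on $\fh$.
\end{proof}

\section{From states to generators}\label{sec:cayley}

In this section $\fh$ is any transversal space. We solve the analogue of the
exactness problem in which the Cayley transform replaces the exponential.

\subsection{The Cayley map}

\begin{para}\label{par:cayley}
{\bf A linear equation for the generator.}
Let $\fh^+:=\fh\oplus\R1$. This space has real dimension $2D-1$, like the sphere
$\Sph$. Define
\[
  C:\fh^+\longrightarrow\Sph,\qquad C(X):=(1-iX)^{-1}(1+iX)\,\Phi .
\]
Multiplying by $1-iX$, we see that
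\begin{equation}\label{eq:linear}
  C(X)=\psi \quad\Longleftrightarrow\quad iX(\Phi+\psi)=\psi-\Phi .
\end{equation}
For a given $\psi$, the right-hand side is a linear equation in $X$.
\end{para}

\begin{proposition}\label{prop:cayley}
The map $C$ sends every dense subset of $\fh^+$ to a dense subset of $\Sph$.
\end{proposition}

\begin{proof}
For $v\in\cH$ consider the $\R$--linear map $L_v:\fh^+\to\cH$, $X\mapsto iXv$.
Let $\Sph^\circ$ be the set of those $\psi\in\Sph$ for which $L_{\Phi+\psi}$ is
injective. If $H\in\fh$, $c\in\R$ and $(H+c)\Phi=0$, then $c=0$ because
$H\Phi\perp\Phi$, and then $H=0$. Hence $\Phi\in\Sph^\circ$. The complement of
$\Sph^\circ$ is the zero set of a real polynomial, namely the Gram determinant of
$L_{\Phi+\psi}$. As $\Sph$ is a connected real analytic manifold, $\Sph^\circ$ is
open and dense.

Let $\psi\in\Sph^\circ$ and $v=\Phi+\psi$, so that $v\neq0$. The image of $L_v$
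lies in the real hyperplane $\{w\mid \mathrm{Re}\ip{v}{w}=0\}$, hence equals it by
dimension. This hyperplane contains $\psi-\Phi$, since $\|\psi\|=\|\Phi\|$. So the
equation in \eqref{eq:linear} has a unique solution $X(\psi)$, which depends
smoothly on $\psi\in\Sph^\circ$.

From $C\big(X(\psi)\big)=\psi$ we see that $X:\Sph^\circ\to\fh^+$ is an immersion
between manifolds of equal dimension. Therefore it is an open map. If
$\mathcal D\subseteq\fh^+$ is dense and $W\subseteq\Sph^\circ$ is open and
non-empty, then $X(W)$ meets $\mathcal D$, and so $W$ meets $C(\mathcal D)$.
\end{proof}

\section{Interlude: linear relations among roots}\label{sec:interlude}

This section concerns polynomials in one variable $z$ that depend on two complex
parameters $x$, $y$ and are affine in each of them. We fix such a polynomial,
\begin{equation}\label{eq:Pi}
  \Pi(z;x,y)=p_{00}(z)+x\,p_{10}(z)+y\,p_{01}(z)+xy\,p_{11}(z).
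\end{equation}
We assume that the four polynomials $p_{jk}\in\C[z]$ {\sl have no common root},
that $p_{00}$ is monic of degree $r\ge3$, and that
\begin{equation}\label{eq:degrees}
  \deg p_{11}=r-2,\qquad \deg p_{10}=r-3,\qquad \deg p_{01}\le r-3 .
\end{equation}
In particular $p_{10}\neq0$. We denote by $\gamma$ the leading coefficient of
$p_{11}$.

\subsection{Moving one parameter}

We first describe the roots when one of the two parameters is kept fixed.

\begin{lemma}\label{lem:irreducible}
The polynomial $\Pi$ is irreducible in $\C[z,x,y]$.
\end{lemma}

\begin{proof}
Suppose that $\Pi=FG$ with $F$ and $G$ non-constant. We may assume that both are
monic in $z$. Neither lies in $\C[z]$, because the $p_{jk}$ have no common root.
As $\Pi$ has degree one in $x$ and in $y$, we may assume that $F=f_0+xf_1$ and
$G=g_0+yg_1$, with $f_j,g_j\in\C[z]$, $\deg f_1<\deg f_0$ and
$\deg g_1<\deg g_0$. Now $p_{11}=f_1g_1$ has degree $r-2$, so
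$\deg f_1=\deg f_0-1$. Then $p_{10}=f_1g_0$ has degree $r-1$, which contradicts
\eqref{eq:degrees}.
\end{proof}

\begin{para}\label{par:good}
{\bf Good values of the parameters.}
By Lemma \ref{lem:irreducible}, the discriminant of $\Pi$ with respect to $z$ is a
non-zero polynomial in $(x,y)$. Let $U\subseteq\C^2$ be the connected open set
where it does not vanish. Near each point of $U$, the $r$ roots of $\Pi$ are
holomorphic functions of $(x,y)$.

Write $\Pi=A_y+x\,Q_y$, with $A_y=p_{00}+yp_{01}$ and $Q_y=p_{10}+yp_{11}$. We call
a value of $y$ {\it good} if $y\ne0$ and $A_y$, $Q_y$ are coprime. By Lemma
\ref{lem:irreducible} and Gauss's lemma, $A_y$ and $Q_y$ are coprime in
$\C(y)[z]$. Taking the resultant, we see that all but finitely many values of $y$
are good. We set $U_y:=\{x\mid(x,y)\in U\}$.

Good values of $x$ are defined by exchanging the two parameters, and again all but
finitely many values are good. The next lemma holds for them as well, because its
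proof uses about $p_{10}$ only the inequality $\deg p_{10}\le r-3$.
\end{para}

\begin{lemma}\label{lem:line}
Let $y$ be good.

(a) The set $U_y$ is cofinite in $\C$, and its covering by the roots of $\Pi$ is
connected.

(b) As $x\to\infty$, exactly $r-2$ roots stay bounded. The other two are
$\lambda^\pm=\pm(-\gamma xy)^{1/2}\big(1+o(1)\big)$, and $\lambda^++\lambda^-$
stays bounded.
\end{lemma}

\begin{proof}
{\it (a)} As $A_y$ and $Q_y$ are coprime, the curve $A_y(z)+xQ_y(z)=0$ is the graph
of the non-constant rational function $x=-A_y(z)/Q_y(z)$. The set $U_y$ is obtained
by removing its finitely many critical values. The coordinate $z$ identifies the
covering with a cofinite subset of $\C$, which is connected.

{\it (b)} The polynomial $Q_y$ has degree $r-2$ and leading coefficient $\gamma y$.
Since $\Pi/x\to Q_y$, Hurwitz's theorem shows that $r-2$ roots converge to the roots
of $Q_y$. If we substitute $z=x^{1/2}\zeta$, then
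$x^{-r/2}\,\Pi\to\zeta^{r-2}(\zeta^2+\gamma y)$, and this gives the other two roots.
The sum of all the roots does not depend on $x$, by \eqref{eq:degrees}.
\end{proof}

\subsection{Moving both parameters}

We can now determine the possible linear relations among the roots.

\begin{theorem}\label{thm:roots}
Let $\lambda_1,\dots,\lambda_r$ be the germs of the roots of $\Pi$ at a point of
$U$. If $n\in\C^r$ and $\sum_a n_a\lambda_a=0$ as a germ, then $n_1=\dots=n_r$.
\end{theorem}

\begin{proof}
{\sl Step 1: blocks.} At a point of $U$, call two roots $\lambda_a$, $\lambda_{a'}$
{\it equivalent} if $n_a=n_{a'}$ for every relation $\sum_j n_j\lambda_j=0$ among
the germs. We call the equivalence classes {\it blocks}. Relations persist under
analytic continuation, so the continuation along any path in $U$ takes blocks to
blocks. Thus the number $b$ of blocks is constant on $U$. By Lemma
\ref{lem:line}{\it (a)} the monodromy is transitive on the roots, so all the blocks
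have the same size $m=r/b$. We have to show that $b=1$.

To a block $B$ we attach the monic polynomial
\[
  \Pi_B(z):=\prod_{\lambda\in B}(z-\lambda),
\]
regarded as a point of the vector space $\mathcal P$ of polynomials of degree at
most $m$. At a given point of $U$, different blocks have different polynomials,
and the product of these polynomials is $\Pi$.

\smallskip

{\sl Step 2: for each good $y$, the polynomials of all the blocks at all the points
$(x,y)$, $x\in U_y$, lie on one affine line $\ell_y\subseteq\mathcal P$. The
direction of this line is a polynomial of degree exactly $m-2$.}

Let $\cB_y\to U_y$ be the covering whose fibre over $x$ is the set of blocks at
$(x,y)$. It is connected, being a quotient of the covering by the roots. The map
$\cB_y\to\mathcal P$, $B\mapsto\Pi_B$, is holomorphic.

Take $|x|$ large and a relation at $(x,y)$. Continue it along the ray from $x$ to
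infinity, divide by $x^{1/2}$, and pass to the limit. By Lemma
\ref{lem:line}{\it (b)}, the coefficients of $\lambda^+$ and $\lambda^-$ are equal.
So these two roots lie in a single block $B_\infty$, and $m\ge2$. This block is a
single-valued section of $\cB_y$ near $x=\infty$, and
\[
  \Pi_{B_\infty}(z)=
  \big(z^2-(\lambda^++\lambda^-)z+\lambda^+\lambda^-\big)\,J_x(z),
\]
where $J_x$ is monic of degree $m-2$ with bounded coefficients. Here
$\lambda^++\lambda^-$ is bounded and $\lambda^+\lambda^-=\gamma xy\,(1+o(1))$.
Hence all the coefficients of $\Pi_{B_\infty}$ are $O(|x|)$, those of $z^m$ and
$z^{m-1}$ are bounded, and that of $z^{m-2}$ is asymptotic to $\gamma xy$. The
Laurent expansion at $x=\infty$ therefore has the form
\[
  \Pi_{B_\infty}=x\,R_y+O(1),\qquad \deg R_y=m-2 .
\]
The polynomials of the other blocks stay bounded as $x\to\infty$. Moreover all the
roots are bounded when $x$ is bounded, because $\Pi$ is monic.

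It follows that the composite map $\cB_y\to\mathcal P\to\mathcal P/\C R_y$ is
bounded. Now a bounded holomorphic function on $\cB_y$ is constant. Indeed, the
elementary symmetric functions of its values on the fibres are bounded and
holomorphic on the cofinite set $U_y$, hence constant. So the function takes
finitely many values, and $\cB_y$ is connected. This proves Step 2.

In the same way, for each good $x$, the polynomials of the blocks at the points of
$U$ with first coordinate $x$ lie on one affine line $\ell^{\,x}$.

\smallskip

{\sl Step 3: if $b\ge2$, then all these lines coincide.} Let $(x,y)\in U$ with $x$
and $y$ good. The $b$ distinct polynomials of the blocks at this point lie both on
$\ell^{\,x}$ and on $\ell_y$. Hence $\ell^{\,x}=\ell_y$. Given two good values $y$
and $y'$, we can choose a good $x\in U_y\cap U_{y'}$, and we get
$\ell_y=\ell^{\,x}=\ell_{y'}$.

\smallskip

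{\sl Step 4: conclusion.} Suppose that $b\ge2$, and write the common line as
$P+\C R$, with $P$ monic of degree $m$ and $\deg R=m-2$. For $(x,y)\in U$ with $y$
good, we have $\Pi(z;x,y)=\prod_{j=1}^b(P+\beta_jR)$ for some $\beta_j\in\C$.
Thus $\Pi(\,\cdot\,;x,y)$ belongs to the vector space
\[
  W:=\mathrm{span}\big\{\,P^{b-k}R^k \;\big|\; 0\le k\le b\,\big\}.
\]
Such points $(x,y)$ are dense in $\C^2$, so the same holds for all $(x,y)$. In
particular $p_{10}=\Pi(\,\cdot\,;1,0)-\Pi(\,\cdot\,;0,0)\in W$. The polynomials
$P^{b-k}R^k$ have the pairwise distinct degrees $r-2k$. Hence the degree of each
non-zero element of $W$ is congruent to $r$ modulo $2$. This contradicts
$\deg p_{10}=r-3$, so $b=1$.
\end{proof}

\begin{corollary}\label{cor:roots}
For almost every $x\in\C$, the roots $\lambda_1,\dots,\lambda_r$ of
$\Pi(z;x,\bar x)$ are distinct, and $\sum_a n_a\lambda_a\neq0$ for every non-zero
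$n\in\Z^r$ with $\sum_a n_a=0$.
\end{corollary}

\begin{proof}
A non-zero holomorphic germ $f(x,y)$ at a point $(x_0,\bar x_0)$ restricts to a
non-zero real analytic germ $f(x,\bar x)$, because the two have the same Taylor
coefficients. Applying this to the discriminant, we find that $(x,\bar x)\in U$
outside a closed null set. Cover the complement of this set by countably many discs
on which the roots can be labelled analytically. A non-zero $n$ with
$\sum_a n_a=0$ is not constant. So, by Theorem \ref{thm:roots}, the function
$\sum_a n_a\lambda_a(x,\bar x)$ is not identically zero on any of these discs, and
its zero set is null. There are countably many discs and countably many $n$.
\end{proof}

\section{From generators to states}\label{sec:spectrum}

We now compare the Cayley transform of a generator with the exponentials of its
multiples. This requires an arithmetic condition on the spectrum, which we then
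verify for all cluster systems.

\subsection{Non-resonant generators}

\begin{definition}\label{def:nonres}
Let $H$ be a Hermitian operator on $\cH$, with spectral projections $P_\lambda$. An
eigenvalue $\lambda$ is {\it visible} if $P_\lambda\Phi\neq0$. Let
$\lambda_1,\dots,\lambda_k$ be the distinct visible eigenvalues. We say that $H$ is
{\it non-resonant} if $\lambda_2-\lambda_1,\dots,\lambda_k-\lambda_1$ are linearly
independent over $\Q$. Equivalently, $\sum_a n_a\lambda_a\neq0$ for every non-zero
$n\in\Z^k$ with $\sum_a n_a=0$. \hfill$\diamondsuit$
\end{definition}

We recall Kronecker's theorem \cite[Theorem 444]{hw}: if the real numbers
$\omega_1,\dots,\omega_q$ are linearly independent over $\Q$, then for every $s_0$
the set $\{(e^{is\omega_1},\dots,e^{is\omega_q})\mid s>s_0\}$ is dense in the
$q$--dimensional torus.

\begin{lemma}\label{lem:kronecker}
Let $\fh$ be transversal, let $H\in\fh$ be non-resonant, and let $c\in\R$. Then
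there is a sequence $s_j\to+\infty$ such that $E(s_jH)\to\big[C(H+c)\big]$.
\end{lemma}

\begin{proof}
Summing over the visible eigenvalues, we have
\[
  C(H+c)=\sum_a u_aP_{\lambda_a}\Phi,\qquad
  u_a:=\frac{1+i(\lambda_a+c)}{1-i(\lambda_a+c)},\qquad
  E(sH)=\Big[\sum_a e^{is(\lambda_a-\lambda_1)}P_{\lambda_a}\Phi\Big].
\]
As $|u_a|=1$, Kronecker's theorem gives $s_j\to+\infty$ such that
$e^{is_j(\lambda_a-\lambda_1)}\to u_a/u_1$ for all $a$.
\end{proof}

\subsection{The visible spectrum of a cluster system}

In this subsection $(\cH,\Phi,\cT)$ is a cluster system with $\cT^2\neq0$.

\begin{para}\label{par:top}
{\bf A top excitation.}
Let $k\ge2$ be the largest integer with $\cT^k\neq0$. Choose $Z\in\cT^k$ such that
$\chi:=Z\Phi$ is a unit vector. Then $\chi\perp\Phi$ and $Z\cT=\cT Z=0$. Since
$\Phi^\perp=\cT\Phi$, we get
\[
  Z=|\chi\rangle\langle\Phi|,\qquad \cT\chi=0 .
\]
Set $\cT_0:=\{T\in\cT\mid T\Phi\perp\chi\}$, so that $\cT=\cT_0\oplus\C Z$. Every
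$M\in\cV$ can be written uniquely as
\begin{equation}\label{eq:split}
  M=M_0+xZ+yZ^\dagger,\qquad M_0\in\cT_0\oplus\cT_0^\dagger,\quad x,y\in\C .
\end{equation}
We have $M\in\fh$ if and only if $y=\bar x$ and $M_0=T+T^\dagger$ with $T\in\cT_0$.
\end{para}

The first lemma says that, in general, the top amplitude moves all the visible
eigenvalues. Its proof uses the invertibility of $1+\cT$, which is also the fact
behind the exactness of the traditional theory.

\begin{lemma}\label{lem:visible}
There is an open dense subset of $\fh$ on which no visible eigenvalue of $H$ is an
eigenvalue of $H_0$ (notation of \eqref{eq:split}).
\end{lemma}

\begin{proof}
Consider the complex algebraic set
\[
  Y:=\big\{\,(M,z,\xi)\in\cV\times\C\times(\Phi+\Phi^\perp)\;\big|\;
  M\xi=z\xi\,\big\}.
\]
Write $M=T+S$ with $T\in\cT$ and $S\in\cT^\dagger$. By Lemma
\ref{lem:basic}{\it (a)} we have $\xi=A\Phi$ and $S\xi=B\Phi$ for unique
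$A\in1+\cT$ and $B\in\cA$. The equation $M\xi=z\xi$ reads $(z-T)A\Phi=B\Phi$, that
is,
\[
  z-T=BA^{-1}\quad\text{in }\ \cA=\C1\oplus\cT .
\]
Thus $(S,\xi)$ can be chosen freely, and $(z,T)$ is a polynomial function of it. So
$Y$ is isomorphic to the affine space $\cT^\dagger\times(\Phi+\Phi^\perp)$. In
particular it is irreducible, of dimension $2D-2$.

The regular function $\det(z-M_0)$ on $Y$ takes the value $1$ at the point
$(Z+Z^\dagger,\,1,\,\Phi+\chi)$. Hence its zero set has dimension at most $2D-3$.
As $\dim\cV=2D-2$, the projection of this zero set to $\cV$ is annihilated by some
non-zero polynomial $F$. Since $\cV=\fh\oplus i\fh$, the restriction of $F$ to $\fh$
is not zero, and $\{H\in\fh\mid F(H)\ne0\}$ is open and dense.

Let $F(H)\neq0$, and let $\lambda$ be a visible eigenvalue of $H$. The eigenvector
$\xi=P_\lambda\Phi/\|P_\lambda\Phi\|^2$ lies in $\Phi+\Phi^\perp$. So
$(H,\lambda,\xi)\in Y$, and therefore $\det(\lambda-H_0)\neq0$.
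\end{proof}

The second lemma provides the degrees required in Section \ref{sec:interlude}.

\begin{lemma}\label{lem:charpoly}
(a) The function $\sigma(T):=\ip{T^2\Phi}{\chi}$ is non-zero on an open dense subset
of $\cT_0$.

(b) Let $T\in\cT_0$ with $\sigma(T)\neq0$, and let $H_0=T+T^\dagger$. Then
\[
  \det\big(z-H_0-xZ-yZ^\dagger\big)=q_{00}(z)+x\,q_{10}(z)+y\,q_{01}(z)+xy\,q_{11}(z),
\]
where $q_{00}=\det(z-H_0)$, $\ \deg q_{11}=D-2$, $\ \deg q_{10}=D-3$ and
$\ \deg q_{01}\le D-3$.
\end{lemma}

\begin{proof}
{\it (a)} By commutativity, $\cT^2$ is spanned by the squares of the elements of
$\cT$. As $Z\cT=0$, the squares of the elements of $\cT_0$ suffice. Now
$Z\in\cT^2$ and $\ip{Z\Phi}{\chi}=1$. So the quadratic form $\overline{\sigma}$ on
$\cT_0$ is not zero.

{\it (b)} For $u,v\in\{\Phi,\chi\}$ put
$G_{uv}:=\ip{u}{(z-H_0)^{-1}v}=\sum_{j\ge0}\ip{u}{H_0^jv}\,z^{-j-1}$. The determinant
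formula for a perturbation of rank two gives
\begin{align*}
  \frac{\det(z-H_0-xZ-yZ^\dagger)}{\det(z-H_0)}
  &=\det\begin{pmatrix}1-xG_{\Phi\chi}&-yG_{\Phi\Phi}\\
                      -xG_{\chi\chi}&1-yG_{\chi\Phi}\end{pmatrix}\\
  &=1-xG_{\Phi\chi}-yG_{\chi\Phi}
    +xy\big(G_{\Phi\chi}G_{\chi\Phi}-G_{\Phi\Phi}G_{\chi\chi}\big).
\end{align*}
We have $H_0\Phi=T\Phi\perp\chi$ and $H_0\chi=T^\dagger\chi$. Therefore
\[
  \ip{\Phi}{\chi}=\ip{\Phi}{H_0\chi}=0,\qquad
  \ip{\Phi}{H_0^2\chi}=\ip{T\Phi}{T^\dagger\chi}=\sigma(T).
\]
It follows that $G_{\Phi\chi}=\sigma(T)z^{-3}+O(z^{-4})$ and
$G_{\chi\Phi}=O(z^{-3})$. Both $G_{\Phi\Phi}$ and $G_{\chi\chi}$ are equal to
$z^{-1}+O(z^{-2})$. Multiplying by $q_{00}$, which has degree $D$, we obtain the
claim.
\end{proof}

\subsection{Density of the non-resonant generators}

\begin{proposition}\label{prop:nonres}
For every cluster system, the non-resonant operators are dense in $\fh$.
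\end{proposition}

\begin{proof}
Assume first that $\cT^2=0$. Then each $T\in\cT$ vanishes on $\Phi^\perp$, so
$T=|t\rangle\langle\Phi|$ with $t=T\Phi$. For $t\neq0$ the visible eigenvalues of
$T+T^\dagger$ are $\pm\|t\|$, and this operator is non-resonant.

Now let $\cT^2\neq0$, and let $W\subseteq\fh$ be open and non-empty. After shrinking
$W$, we may assume that it is contained in the set given by Lemma
\ref{lem:visible}. By Lemma \ref{lem:charpoly}{\it (a)}, there is $T\in\cT_0$ with
$\sigma(T)\neq0$ such that, setting $H_0=T+T^\dagger$, the operator
\[
  H(x):=H_0+xZ+\bar xZ^\dagger
\]
lies in $W$ for all $x$ in some open disc $\Delta$.

Let $g\in\C[z]$ be the monic greatest common divisor of the four polynomials
$q_{jk}$ of Lemma \ref{lem:charpoly}{\it (b)}. Put $p_{jk}:=q_{jk}/g$ and
$r:=D-\deg g$. As $g$ divides $q_{10}$, we have $r\ge3$. Thus the polynomial $\Pi$
in \eqref{eq:Pi} satisfies all the assumptions of Section \ref{sec:interlude}, and
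\[
  \det\big(z-H(x)\big)=g(z)\,\Pi(z;x,\bar x).
\]
Every root of $g$ is an eigenvalue of $H_0$. Hence, for $x\in\Delta$, all the visible
eigenvalues of $H(x)$ are roots of $\Pi(z;x,\bar x)$. By Corollary \ref{cor:roots},
$H(x)$ is non-resonant for almost every $x\in\Delta$.
\end{proof}

\section{Generic exactness}\label{sec:main}

We assemble the previous results, first into a criterion for transversal spaces and
then into the theorem for cluster systems.

\subsection{A density criterion}

\begin{proposition}\label{prop:criterion}
Let $\fh$ be a transversal space in which the non-resonant operators are dense. Then
for every $\rho\ge0$ the set
\[
  \cO_\rho:=E\big(\{H\in\fh_{\rm reg}\mid \|H\|>\rho\}\big)
\]
is open and dense in $\PP(\cH)$.
\end{proposition}

\begin{proof}
The set $\cO_\rho$ is open, because $E$ is a local diffeomorphism on $\fh_{\rm reg}$.
By Lemma \ref{lem:regular} and continuity, its closure contains $E(H)$ for all
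$H\in\fh$ with $\|H\|>\rho$. By Lemma \ref{lem:kronecker}, the closure then contains
$[C(H+c)]$ for every non-resonant $H\neq0$ and every $c\in\R$. These operators $H+c$
are dense in $\fh^+$. So the states $[C(H+c)]$ are dense in $\PP(\cH)$, by
Proposition \ref{prop:cayley}.
\end{proof}

The hypotheses of this criterion do not imply that $E$ is surjective.

\begin{example}\label{ex:sharp}
Let $\cH=\C^3$ and $\Phi=e_1$, and let $\fh$ consist of the matrices
\[
  H=\begin{pmatrix}0&\bar u&\bar v\\ u&\mathrm{Im}\,v&u\\ v&\bar u&0\end{pmatrix},
  \qquad u,v\in\C .
\]
This space is transversal. Let $H'$ be the traceless part of $H$. The rational
function $(\det H')^2/(\mathrm{tr}\,H'^2)^3$ on $\fh$ is not constant: it vanishes at
$(u,v)=(1,0)$ and not at $(1,1)$. It depends only on the ratio of the two gaps in the
spectrum. So this ratio is irrational for almost every $H$, and Proposition
\ref{prop:criterion} applies.

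Suppose that $E(H)=[e_2]$. Since $e^{iH}$ commutes with $H$, we have
$\ip{e_2}{He_2}=\ip{e_1}{He_1}$ and $\|He_2\|=\|He_1\|$. That is, $v$ is real and
$|u|=|v|$. A diagonal unitary matrix then conjugates $H$ to the matrix with zero
diagonal and all the other entries equal to $v$. Hence
$\ip{e_1}{e^{iH}e_1}=(e^{2iv}+2e^{-iv})/3\neq0$, a contradiction. So $[e_2]$ is not
in the image of $E$. \hfill$\blacklozenge$
\end{example}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $(\cH,\Phi,\cT)$ be any cluster system.

(a) The set of the states $\big[\exp(T-T^\dagger)\Phi\big]$, with $T\in\cT$, contains
an open dense subset of $\PP(\cH)$. Near each point of this subset, $T$ can be chosen
as a real analytic function of the state.

(b) The states in a dense $G_\delta$ subset of $\PP(\cH)$ have this form for infinitely
many $T\in\cT$.

\noindent
In particular, both claims hold for $N$ fermions in $n$ orbitals, for all $0<N<n$, and
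for all the other systems in Examples \ref{ex:systems}.
\end{theorem}

\begin{proof}
The space $\fh$ is transversal, and Proposition \ref{prop:nonres} allows us to apply
Proposition \ref{prop:criterion}. For {\it (a)} take the set $\cO_0$ and use the
analytic inverse function theorem. For {\it (b)} take $\bigcap_{\rho\in\N}\cO_\rho$.
This set is dense by Baire's theorem, and each of its points has preimages of
arbitrarily large norm.
\end{proof}

\section{Energies and real amplitudes}\label{sec:special}

We end with the application to the variational problem, and with a case where no state
has to be excluded.

\subsection{The ground state energy}

\begin{corollary}\label{cor:energy}
Let $(\cH,\Phi,\cT)$ be a cluster system, and write $\psi_T:=\exp(T-T^\dagger)\Phi$.
For every Hermitian operator $\mathsf H$ on $\cH$,
\[
  \inf_{T\in\cT}\ \ip{\psi_T}{\mathsf H\,\psi_T}\;=\;\min\mathrm{Spec}(\mathsf H).
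\]
The infimum is attained for all $\mathsf H$ in an open dense set of Hermitian operators.
\end{corollary}

\begin{proof}
The energy is a continuous function on $\PP(\cH)$, so the equality follows from Theorem
\ref{thm:main}{\it (a)}. The operators whose lowest eigenvalue is simple form an open
dense set, on which the ground state is a continuous function of $\mathsf H$. So the
condition that the ground state lie in $\cO_0$ is open. It is also dense: since $\cO_0$
is dense, it can be achieved by conjugating $\mathsf H$ with a unitary operator
arbitrarily close to $1$.
\end{proof}

\subsection{Real amplitudes}\label{subsec:real}

From now on $\cH$ is a {\sl real} Euclidean space, and $(\cH,\Phi,\cT)$ satisfies
Definition \ref{def:cluster} over $\R$. For $T\in\cT$ we write
\[
  t:=T\Phi\in\Phi^\perp,\qquad K_t:=T-T^\dagger ,
\]
so that $K_t\Phi=t$. For fermions, $\|t\|^2=\sum_\mu t_\mu^2$.

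We shall use the following property of the Brouwer degree \cite[Chapter 1]{dei}. Let $f$
be a smooth map from a closed ball $\mathbb B\subseteq\R^d$ to $\R^d$. Let
$\Omega\subseteq\R^d$ be a connected set disjoint from $f(\partial\mathbb B)$. If some
point of $\Omega$ has exactly one preimage, and $df$ is invertible there, then
$\Omega\subseteq f(\mathbb B)$.

\begin{proposition}\label{prop:cap}
Let $\kappa>1$ be such that $\|K_t\|\le\kappa\,\|t\|$ for all $t\in\Phi^\perp$. Then every
unit vector $\psi$ with $\ip{\Phi}{\psi}\ge1-2/\kappa^2$ can be written as
\[
  \psi=\exp(K_t)\,\Phi\qquad\text{with}\qquad \|t\|\le\frac{\pi}{2}\,\|\psi-\Phi\| .
\]
\end{proposition}

\begin{proof}
Let $\mathbb B\subseteq\Phi^\perp$ be the closed ball of radius $\pi/\kappa$, and let
$f(t):=\exp(K_t)\Phi$. Take $t\in\mathbb B$. The eigenvalues of $K_t$ are of the form
$i\lambda$ with $|\lambda|\le\pi$. Let $w_\lambda$ be the squared norm of the component of
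$\Phi$ in the corresponding complex eigenspace. Then
\[
  \sum_\lambda w_\lambda=1,\qquad \sum_\lambda w_\lambda\lambda^2=\|t\|^2,\qquad
  \ip{\Phi}{f(t)}=\sum_\lambda w_\lambda\cos\lambda .
\]
For $|\lambda|\le\pi$ we have $\cos\lambda=1-2\sin^2(\lambda/2)\le1-2\lambda^2/\pi^2$.
Hence
\begin{equation}\label{eq:overlap}
  \ip{\Phi}{f(t)}\ \le\ 1-\frac{2\,\|t\|^2}{\pi^2}\qquad\text{for all }t\in\mathbb B .
\end{equation}
Moreover $f(t)\ne-\Phi$. Indeed, equality would force $|\lambda|=\pi$ whenever
$w_\lambda\neq0$, and so $\|t\|=\pi>\pi/\kappa$. By stereographic projection from $-\Phi$,
we can therefore regard $f$ as a map from $\mathbb B$ to $\Phi^\perp$.

Let $\Omega$ be the open spherical cap $\ip{\Phi}{\psi}>1-2/\kappa^2$. It is connected. By
\eqref{eq:overlap}, it is disjoint from $f(\partial\mathbb B)$, and $0$ is the only preimage
of $\Phi$. The differential of $f$ at $0$ is invertible. So $\Omega\subseteq f(\mathbb B)$,
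and by compactness the closed cap lies in $f(\mathbb B)$ too. Finally, if $\psi=f(t)$, then
\eqref{eq:overlap} gives
$\|t\|^2\le\frac{\pi^2}{2}\big(1-\ip{\Phi}{\psi}\big)=\frac{\pi^2}{4}\|\psi-\Phi\|^2$.
\end{proof}

\subsection{Two electrons}

For $\kappa=\sqrt2$ the cap of Proposition \ref{prop:cap} is a closed hemisphere, which
contains every real state up to sign. We show that this constant is admissible for two
electrons.

\begin{lemma}\label{lem:norm}
Let $\cH=\bigwedge^2\R^n$ and $\Phi=e_1\wedge e_2$, with the excitation operators of Example
\ref{ex:systems}(a). Then $\|K_t\|\le\sqrt2\,\|t\|$ for all $t\in\Phi^\perp$.
\end{lemma}

\begin{proof}
Let $V$ be the span of $e_3,\dots,e_n$. Then $\Phi^\perp$ is the orthogonal sum of
$\cH_1=\{v_1\wedge e_2+e_1\wedge v_2\mid v_1,v_2\in V\}$ and $\cH_2=\bigwedge^2V$. Let
$u_1\wedge e_2+e_1\wedge u_2$ be the component of $t$ in $\cH_1$. The double excitations
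vanish on $\Phi^\perp$. So $T=|t\rangle\langle\Phi|+B$, where $B$ vanishes on
$\R\Phi\oplus\cH_2$ and
\[
  B(v_1\wedge e_2+e_1\wedge v_2)=v_1\wedge u_2+u_1\wedge v_2\in\cH_2 .
\]
The norm of the right-hand side is at most $\|v_1\|\|u_2\|+\|u_1\|\|v_2\|$. By the
Cauchy--Schwarz inequality, $\|B\|^2\le\|u_1\|^2+\|u_2\|^2\le\|t\|^2$. Put $L:=B-B^\dagger$.
Since $\cH_1\perp\cH_2$, we have $\|L\|=\|B\|\le\|t\|$, and
\[
  K_t=|t\rangle\langle\Phi|-|\Phi\rangle\langle t|+L .
\]

Let $i\lambda$ be an eigenvalue of $K_t$ with $|\lambda|>\|L\|$. Let $\alpha\Phi+\eta$, with
$\eta\perp\Phi$, be a complex eigenvector. Then
\[
  -\ip{t}{\eta}=i\lambda\alpha,\qquad (i\lambda-L)\,\eta=\alpha t .
\]
As $i\lambda-L$ is invertible, $\alpha\neq0$, and we may take $\alpha=1$. Then
$\eta=-(i\lambda+L)(\lambda^2+L^2)^{-1}t$. The operator $L(\lambda^2+L^2)^{-1}$ is real and
skew-symmetric, and $t$ is real. So this operator does not contribute to $\ip{t}{\eta}$, and
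the first equation becomes
\[
  1=\ip{t}{(\lambda^2+L^2)^{-1}t}\ \le\ \frac{\|t\|^2}{\lambda^2-\|L\|^2}.
\]
Thus every eigenvalue $i\lambda$ of $K_t$ satisfies
$\lambda^2\le\|L\|^2+\|t\|^2\le2\|t\|^2$. As $K_t$ is normal, the claim follows.
\end{proof}

\begin{theorem}\label{thm:two}
Let $n\ge3$, and let $\psi\in\bigwedge^2\R^n$ be any unit vector, with its sign chosen so
that $\ip{\Phi}{\psi}\ge0$. Then $\psi=\exp(T-T^\dagger)\Phi$ for some
$T=\sum_\mu t_\mu\tau_\mu$ with real amplitudes satisfying
\[
  \Big(\sum_\mu t_\mu^2\Big)^{1/2}\ \le\ \frac{\pi}{2}\,\|\psi-\Phi\|\ \le\ \frac{\pi}{\sqrt2}\,.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:norm}, we can apply Proposition \ref{prop:cap} with $\kappa=\sqrt2$.
\end{proof}

The inequality of Lemma \ref{lem:norm} passes to the real symmetry sectors, defined as in
Example \ref{ex:systems}{\it (d)}. So if $\psi$ lies in such a sector, then $T$ can be chosen
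to commute with the symmetry group. This applies to singlet states and to states of spin
projection zero over a closed-shell reference, and in particular to the model with four
determinants studied in \cite{ecs}.

\end{document}
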